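# Domination by the independent model for the joint local laws of the number of prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_1,\dots,Q_r$ be primitive integer polynomials. We show that, on a short interval, the joint local law of the $\omega(Q_j(n))$ is dominated at every point by the law of the Kubilius model convolved with a rapidly decreasing weight. No restriction is placed on the numbers of prime factors, and the constants are uniform in the coefficients. This extends a theorem of Tenenbaum and replaces its discriminant factor by the correct Euler product. When the numbers of prime factors are comparable to their means, we obtain a matching lower bound on every box of sufficiently large bounded side.

As usual, $\omega(n)$ counts the distinct primes dividing a non-zero integer $n$, the letter $p$ stands for a prime, and $\log_j$ is the $j$-fold iterated logarithm. Goudout [7] proved that, for fixed $R$ and $1\le k,\ell\le R\log_2x$,

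$$\#\{n\le x:\omega(n)=k,\ \omega(n+1)=\ell\}\ll \frac{x(\log_2x)^{k+\ell-2}}{(\log x)^2(k-1)!(\ell-1)!}.\tag{1}$$

Given polynomials $Q_1,\dots,Q_r\in\mathbb Z[X]$ with product $Q$, and a half-open interval $I$ of length $y$, put

$$N(\mathbf k):=\#\{n\in I: Q(n)\ne0,\ \omega(Q_j(n))=k_j\ (1\le j\le r)\}.$$

Tenenbaum [13] treated irreducible, pairwise coprime $Q_j$ without fixed divisor. When $I=\,]x,x+y]$, $x^\alpha\le y\le x$, and $x$ exceeds a suitable multiple of the height of $Q$, he obtained

$$N(\mathbf k)\ll \Phi^K\frac{\mathrm e^{M_1+\dots+M_r}\,y}{(\log x)^r}\prod_j\frac{(\log_2x+M_j)^{k_j-1}}{(k_j-1)!}\qquad(1\le k_j\le R\log_2x).\tag{2}$$

Here $K$ depends on $\alpha$, $R$ and $\deg Q$, and

$$M_j:=\sup_{t\ge2}\Big|\sum_{p\le t}\frac{\varrho_j(p)}p-\log_2t\Big|,\qquad \Phi:=\prod_{p\mid\beta D}\Big(1-\frac{\varrho_0(p)}p\Big)^{-1},$$

where $\varrho_j(p)$, $\varrho_0(p)$ count the roots of $Q_j$, $Q$ modulo $p$, and $\beta$, $D$ are the leading coefficient and discriminant of $Q$.

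Related inequalities are known for shifted primes and sifted sets (Timofeev [14], Ford [4], Fan [3]), and for prime factors in several disjoint sets (Ford [5]). For the left side of (1), Andreevski [1], building on Tao and Teräväinen [12], has an asymptotic formula in the Gaussian range, for $x$ in a set of logarithmic density one. For mean values over polynomial values, Henriot [9] found the correct dependence on the discriminant in the bounds of Nair and Tenenbaum [11]. Our purpose is to remove the restriction on the $k_j$ in (2), to find the correct dependence on the polynomials, and to prove lower bounds.

From now on the $Q_j$ are only assumed non-constant and primitive. We write $g_j:=\deg Q_j$, $g:=\deg Q$, and suppose that, for some constants $B,s_1,\dots,s_r\ge1$,

$$|Q_j(n)|\le By^{s_j}\qquad(n\in I\cap\mathbb Z,\ 1\le j\le r).\tag{3}$$

Unless otherwise stated, constants depend only on $g$, $B$ and the $s_j$, and $y$ is large in terms of these. Vectors are compared coordinatewise, $|\mathbf m|:=\sum|m_j|$, $\mathbf z^{\mathbf m}:=\prod z_j^{m_j}$, $\mathbf 1:=(1,\dots,1)$, and $\mathbf e_j$ is the $j$-th unit vector.

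We use the model of Kubilius [10]; see also [6]. Let $\boldsymbol\epsilon_p(n)\in\{0,1\}^r$ have $j$-th coordinate $1$ exactly when $p\mid Q_j(n)$. Let $\gamma_p$ be the law of $\boldsymbol\epsilon_p(n)$ for $n$ uniform modulo $p$. Since $Q$ is primitive, $\gamma_p(\mathbf 0)\ge1-g/p$. Take independent random vectors $\mathbf X_p$ with laws $\gamma_p$, and set

$$\mathbf S_v:=\sum_{p\le v}\mathbf X_p,\qquad P_v(\mathbf k):=\mathbb P(\mathbf S_v=\mathbf k),\qquad P:=P_y.$$

Put $L_j(v):=\sum_{p\le v}\gamma_p(\mathbf e_j)$ and

$$L_j:=L_j(y),\qquad E_j:=\sum_{p\le y}\frac{\varrho_j(p)}p,\qquad \Delta:=\sum_j(E_j-L_j).$$

Thus $\Delta$ measures the primes modulo which two of the $Q_j$ share a root. Finally, define

$$f_p(\mathbf z):=\sum_{\boldsymbol\epsilon}\gamma_p(\boldsymbol\epsilon)\mathbf z^{\boldsymbol\epsilon},\qquad F(\mathbf z):=\prod_{p\le y}f_p(\mathbf z),\qquad \mathfrak S(\mathbf z):=F(\mathbf z)\prod_j\mathrm e^{(1-z_j)L_j}.$$

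**Theorem 1.** *Put $\eta:=1-1/\min_js_j$ and $\mu=\mu(\mathbf m):=\max(1,m_1/s_1,\dots,m_r/s_r)$. There is a constant $C$ such that, for every $\mathbf k\ge\mathbf 0$,*

$$N(\mathbf k)\ll y\sum_{\mathbf m\ge\mathbf 0}\Big(\frac{C}{\mu(1+\eta\log\mu)}\Big)^{\mu}P(\mathbf k-\mathbf m).\tag{4}$$

*The sum may be restricted to $\mathbf m\ge\mathbf 1$ if $\sqrt y$ is added to the right side.*

**Theorem 2.** *Let $\mathbf k\ge\mathbf 1$ and let $\Lambda_j\ge L_j$ be positive numbers. Put $z_j:=(k_j-1)/\Lambda_j$ and $T:=\prod_j\max(1,z_j)^{s_j}$. For a suitable constant $C_1$,*

$$N(\mathbf k)\ll \mathrm e^{C_1T}\,y\,\mathfrak S(\mathbf z)\prod_j\frac{\mathrm e^{-L_j}\Lambda_j^{k_j-1}}{(k_j-1)!}+\sqrt y.\tag{5}$$

The next result shows that (5), with $\Lambda_j=L_j$, is sharp for $k_j\asymp L_j$ when $\Delta$ is not too large. In the asymptotic statements, $y\to\infty$ and the polynomials may vary subject to (3).

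**Theorem 3.** *Let $R\ge1$ be fixed.*

*(a) There are constants $A,H$, depending also on $R$, such that, whenever $A+E_j/R\le k_j\le RL_j$ for all $j$,*

$$\sum_{\mathbf h\in[0,H]^r}N(\mathbf k+\mathbf h)\asymp_R yP(\mathbf k)\asymp_R yP(\mathbf k-\mathbf 1).\tag{6}$$

*(b) Let $\mathcal K\subset\mathbb Z^r$ be a box whose sides all tend to infinity, however slowly. If $k_j\sim L_j\sim E_j$ for all $j$, uniformly on $\mathcal K$, then*

$$\sum_{\mathbf k\in\mathcal K}N(\mathbf k)\sim y\sum_{\mathbf k\in\mathcal K}P(\mathbf k).$$

*(c) If $z_j:=(k_j-1)/L_j\in[1/R,R]$ and $(1+\Delta)^2=o(L_j)$ for all $j$, then*

$$P(\mathbf k-\mathbf 1)\sim\mathfrak S(\mathbf z)\prod_j\frac{\mathrm e^{-L_j}L_j^{k_j-1}}{(k_j-1)!}.$$

**Corollary.** *Fix $\alpha\in\,]0,1]$ and irreducible, pairwise coprime $Q_j$, and let constants depend on them. Let $x$ be large, $I\subset\,]0,2x]$ and $y\ge x^\alpha$. For $\mathbf k\ge\mathbf 1$, put $z_j:=k_j/\log_2x$ and*

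$$Z:=\max(1,z_1,\dots,z_r),\qquad T:=\prod_j\max(1,z_j)^{g_j/\alpha},$$

$$\Pi(\mathbf k):=\frac{y}{(\log x)^r}\prod_j\frac{(\log_2x)^{k_j-1}}{(k_j-1)!}.$$

*Then, for all $\mathbf k\ge\mathbf 1$,*

$$N(\mathbf k)\ll\Pi(\mathbf k)\exp\{C_2T-Z\log_23Z\}.\tag{7}$$

*Moreover, there is a constant $H$ such that, for fixed $\theta$ with $\theta(g-\alpha)<g$,*

$$\sum_{\mathbf h\in[0,H]^r}N(\mathbf k+\mathbf h)=\Pi(\mathbf k)\,\mathrm e^{o(|\mathbf k|)}\qquad\big(\log_2x\le k_j\le(\log_2x)^\theta\big).$$

*Remarks.* (i) Theorem 2 contains (2). Under the hypotheses of [13], condition (3) holds with $s_j=(g_j+1)/\alpha$. Take $\Lambda_j=\log_2x+M_j$. Then $T\ll_R1$, $\mathfrak S(\mathbf z)\le\mathrm e^{O_R(\Delta)}$ and $\mathrm e^{-L_j}\ll\mathrm e^{M_j+\Delta}/\log x$. Only primes dividing $D$ contribute to $\Delta$, so $\mathrm e^\Delta\le\Phi^r$. The term $\sqrt y$ is negligible.

(ii) If $\alpha=g_1=1$ and $k_2,\dots,k_r\le R\log_2x$, then $T\ll_RZ$. Hence (7) gives $N(\mathbf k)\ll_R\Pi(\mathbf k)$ for every $k_1$. In particular, *(1) holds as soon as $\min(k,\ell)\le R\log_2x$*. For $\alpha<1$, the bound $N\ll\Pi$ cannot hold throughout, even for $Q=X$. Indeed, if $x$ is the product of the first $k$ primes, $x\in I$ and $y=x^\alpha$, then $N(k)\ge1$ whereas $\Pi(k)=x^{\alpha-1+o(1)}$.

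(iii) In the setting of the Corollary, $\Delta\ll1$, and the prime ideal theorem gives $L_j=\log_2x+O(1)$. For pairwise non-proportional linear $Q_j$, condition (3) bounds the leading coefficients and resultants by $y^{O(1)}$. Hence $\Delta\ll\log_3y$ and $L_j=\log_2y+O(\log_3y)$ uniformly. In both cases, parts (a) and (c) of Theorem 3 apply whenever all $k_j\asymp\log_2y$. For instance, for $Q_1=X$, $Q_2=X+b$, $1\le b\le x$ and $I=\,]0,x]$, the order of magnitude in (6) is

$$\big(b/\varphi(b)\big)^{(z_1-1)(z_2-1)}\,\Pi(\mathbf k).$$

(iv) When $\eta>0$ and all $s_j\ge g_j$, the weight in (4) is optimal apart from the value of $C$: the inequality fails for $C<\mathrm e\eta/s_1$. To see this, let $p_i$ be the $i$-th prime and $a:=p_1\cdots p_k$. Take

$$y:=a^{1/s_1},\quad I:=\,]-1,y-1],\quad Q_1:=X^{g_1}+a,\quad Q_j:=X^{g_j}+p_j\ \ (j\ge2).$$

Then $N(k,1,\dots,1)\ge1$. With $z:=(k\log k)^{1/s_1}$, inequality (4) yields

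$$1\ll yz^{-k}F(z,1,\dots,1)\max_{\mu\ge1}\Big(\frac{Ck\log k}{\mu(1+\eta\log\mu)}\Big)^\mu.$$

The prime number theorem gives $\log a=k\{\log(k\log k)-1+o(1)\}$, so $yz^{-k}=\mathrm e^{-k/s_1+o(k)}$. Also $F(z,1,\dots,1)\le\mathrm e^{O(z\log_2y)}=\mathrm e^{o(k)}$. Treating $\mu\le k/(\log k)^2$ separately, we find that the maximum is at most $\exp\{Ck/(\mathrm e\eta)+o(k)\}$. The claim follows as $k\to\infty$.

(v) Two questions remain. We do not obtain (6) with $H=0$. That would show that $\omega(Q(n))$ takes each parity on a set of positive lower density for every irreducible $Q$, which runs into the parity obstruction of sieve theory. Also, the example in (iv) uses varying polynomials, and we do not claim that (7) is sharp for fixed polynomials and large $Z$.

For the proofs, call *configuration* any family $\mathbf c=(\mathbf c_p)_{p\le y}$ of elements of $\{0,1\}^r$, and write

$$\sigma(\mathbf c):=\sum_p\mathbf c_p,\qquad\gamma(\mathbf c):=\prod_p\gamma_p(\mathbf c_p),\qquad d(\mathbf c):=\prod_{p>2g,\ \mathbf c_p\ne\mathbf 0}p.$$

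Thus $P(\mathbf k)=\sum_{\sigma(\mathbf c)=\mathbf k}\gamma(\mathbf c)$. We also put

$$W:=\prod_{p\le2g}p,\qquad d_v(n):=\prod_{2g<p\le v,\ p\mid Q(n)}p,\qquad G_v:=\prod_{2g<p\le v,\ \mathbf X_p\neq\mathbf 0}p.$$

**Lemma 1.** *Let $\mathbf c$ be a configuration, $d:=d(\mathbf c)$, $v\ge2g$, $t\ge1$ and $dv^t\le y$. The number of $n\in I$ such that $\boldsymbol\epsilon_p(n)=\mathbf c_p$ whenever $p\le v$ or $p\mid d$ is*

$$\{1+O(1/t)\}\,y\prod_{p\le v\text{ or }p\mid d}\gamma_p(\mathbf c_p).$$

*Proof.* We use the following form of the fundamental lemma [8, Theorem 2.5]. If $\varrho(p)\le\min(g,p/2)$ classes modulo each $p\le v$ are removed from an interval of length $X\ge v^t$, then $\{1+O_g(1/t)\}X\prod_{p\le v}(1-\varrho(p)/p)$ integers remain.

The conditions at the primes dividing $Wd$ confine $n$ to $Wd\prod_{p\mid Wd}\gamma_p(\mathbf c_p)$ classes modulo $Wd$. In each class we remove the roots of $Q$ modulo the other primes $p\le v$, with $X=y/(Wd)\ge v^t/W$. The bounded factor $W$ is harmless. For large $t$ we replace $t$ by $t/2$. For bounded $t$ only an upper bound is asserted, and we sift up to $v/W$. □

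Let $u$ be a sufficiently large constant, $v:=y^{1/u}$ and $H:=1+u\max_js_j$. For large $y$, a non-zero value $Q_j(n)$ with $n\in I$ has at most $H$ prime factors exceeding $v$, while $Q(n)=0$ forces $d_v(n)>y$. Summing Lemma 1, with $t=u/2$, over configurations supported on $p\le v$ therefore gives

$$\sum_{\mathbf h\in[0,H]^r}N(\mathbf k+\mathbf h)\ge\tfrac12\,y\,\mathbb P(\mathbf S_v=\mathbf k,\ G_v\le\sqrt y).\tag{8}$$

*Proof of Theorem 1.* Following Erdős [2], as in [11] and [13], we cut the factorization of $Q(n)$ at a point depending on $n$. Here we use the whole level $y$. We then delete primes from the initial part with weights of size $\log p$. Deleting one prime in this way is a classical device, used for instance in [5]. We delete many at once.

Let $n$ be counted by $N(\mathbf k)$ and put $w:=\sup\{t\ge1:t\,d_t(n)\le y\}$. Define a configuration by $\mathbf c_p:=\boldsymbol\epsilon_p(n)$ for $p<w$ and $\mathbf c_p:=\mathbf 0$ otherwise, and write $d:=d(\mathbf c)$. Letting $t$ tend to $w$ from either side, we get

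$$dw\le y\le dw^2.$$

Since $d\le4^w$, it follows that $w\ge\frac13\log y$. Put

$$U:=\lfloor\log y/\log w\rfloor\ge1,\qquad v:=y^{1/(U+1)},\qquad V:=y^{1/U}.$$

Then $\sqrt w\le v<w\le V$. As $y$ is large, $v\ge\max(2g,B)$ and $U\le V$. By Lemma 1 with $t=1$, the number of $n$ giving rise to a given pair $(U,\mathbf c)$ is

$$\ll y\gamma(\mathbf c)\prod_{v<p\le y}(1-g/p)^{-1}\ll U^gy\gamma(\mathbf c).\tag{9}$$

For $p\le V$ write $t_p:=\log p/\log V$. Let $d^{(j)}$ be the product of those $p\mid d$ for which the $j$-th coordinate of $\mathbf c_p$ is $1$. Put $\mathbf m':=\mathbf k-\sigma(\mathbf c)$, so that $m'_j$ counts the prime factors $p\ge w$ of $Q_j(n)$. By (3), $d^{(j)}v^{m'_j}\le By^{s_j}$. We thus have

$$U-2\le\sum_{p\mid d}t_p\le U,\qquad 0\le m_j'\le s_j(U+2)-\sum_{p\mid d^{(j)}}t_p.\tag{10}$$

We now choose the primes to be deleted. Put

$$\delta_p:=\min(t_p,1-t_p),\qquad q_p:=t_p+\delta_p\le1,\qquad J:=\Big\lceil\sum_{p\mid d}\delta_p\Big\rceil\in[0,U].$$

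Call $\mathbf c_p$ the *type* of $p$. For $\boldsymbol\epsilon\ne\mathbf 0$, let $\tau_{\boldsymbol\epsilon}$ be the sum of $q_p$ over the primes $p\mid d$ of type $\boldsymbol\epsilon$. Set $l_{\boldsymbol\epsilon}:=1$ if $2^{-r}/5\le\tau_{\boldsymbol\epsilon}<1$, and $l_{\boldsymbol\epsilon}:=\lfloor\tau_{\boldsymbol\epsilon}\rfloor$ otherwise. Let $\mathcal B$ be the set of divisors of $d$ having exactly $l_{\boldsymbol\epsilon}$ prime factors of each type $\boldsymbol\epsilon$. All these data depend only on $(U,\mathbf c)$.

For numbers in $[0,1]$ with sum $\tau\ge l$, the elementary symmetric function of order $l$ is at least $\tau(\tau-1)\cdots(\tau-l+1)/l!\ge1$. Applying this to each type, and using $\tau_{\boldsymbol\epsilon}\gg1$ in the exceptional case, we obtain $\sum_{b\in\mathcal B}\prod_{p\mid b}q_p\gg1$. With $\lambda:=1+\eta\log U$ and $\xi_p:=q_p\mathrm e^{-\lambda\delta_p}$, this implies

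$$1\ll\mathrm e^{\lambda J}\sum_{b\in\mathcal B}\prod_{p\mid b}\xi_p.\tag{11}$$

For $b\in\mathcal B$, let $\mathbf a$ be obtained from $\mathbf c$ by replacing $\mathbf c_p$ by $\mathbf 0$ for all $p\mid b$. Put $\mathbf m:=\mathbf k-\sigma(\mathbf a)\ge\mathbf 0$. Since $|l_{\boldsymbol\epsilon}-\tau_{\boldsymbol\epsilon}|\le1$, we deduce from (10) that

$$m_j\le m_j'+\sum_{p\mid d^{(j)}}(t_p+\delta_p)+2^r\le s_jU+J+O(1).$$

Write $\nu:=U+(1-\eta)J\in[U,2U]$. As $1/s_j\le1-\eta$, there is a constant $c_0\ge0$ for which

$$|\omega(b)-U-J|\le c_0,\qquad\mu(\mathbf m)\le\nu+c_0.\tag{12}$$

Next we show that $\sum_{p\le V}\xi_p/p\ll1/\lambda$. Since $U\le V$, we have $\lambda\ll\log V$. By Mertens' theorem, the primes for which $t_p$ lies in an interval of length $1/\lambda$ therefore satisfy $\sum t_p/p\ll1/\lambda$. The primes with $i\le\lambda\delta_p<i+1$ correspond to at most two such intervals and have $\xi_p\le2\mathrm e^{-i}t_p$. Summing over $i\ge0$ proves the assertion.

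Let $N_U(\mathbf k)$ be the contribution of a given $U$ to $N(\mathbf k)$. Multiply (9) by (11) and sum over $\mathbf c$. The pair $(\mathbf c,b)$ is determined by $\mathbf a$, $b$ and the types of the primes dividing $b$, and

$$\gamma(\mathbf c)\le\gamma(\mathbf a)\prod_{p\mid b}2\gamma_p(\mathbf c_p).$$

Summation over the types replaces each factor $2\gamma_p(\mathbf c_p)$ by at most $2g/p$. For any $l=\omega(b)$ allowed by (12), the sum over $b$ is at most

$$\frac1{l!}\Big(\sum_{p\le V}\frac{2g\xi_p}p\Big)^l\le\mathrm e^{O(U)}(\lambda U)^{-U-J},$$

where we used $U^l/l!\le\mathrm e^U$. For given $\mathbf m$, the sum of the $\gamma(\mathbf a)$ is at most $P(\mathbf k-\mathbf m)$. Since $\mathrm e^{\lambda J}\le\mathrm e^U(\lambda U)^{\eta J}$, we arrive at

$$N_U(\mathbf k)\ll y\sum_{0\le J\le U}\mathrm e^{O(U)}(\lambda U)^{-\nu}\sum_{\substack{\mathbf m\ge\mathbf 0\\ \mu(\mathbf m)\le\nu+c_0}}P(\mathbf k-\mathbf m).\tag{13}$$

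Put $\psi(t):=\{t(1+\eta\log t)\}^{-t}$. As $\nu\asymp U$, we have $(\lambda U)^{-\nu}\le\mathrm e^{O(\nu)}\psi(\nu+c_0)$. Furthermore, $\psi(t)\le\psi(\mu)t^{\mu-t}$ for $t\ge\mu\ge1$, and $O(t^2)$ pairs $(U,J)$ satisfy $\nu\le t$. Sum (13) over $U$, grouping the pairs according to $i=\lfloor\nu+c_0-\mu\rfloor$. The total coefficient of $yP(\mathbf k-\mathbf m)$ is

$$\ll\psi(\mu)\sum_{i\ge0}\frac{\mathrm e^{O(\mu+i)}}{(1+i)^i}\ll C^\mu\psi(\mu).$$

This proves (4).

For the last assertion, discard those $n$ for which the squarefree kernel $\operatorname{rad}Q_j(n)$ is at most $y^{1/4}$ for some $j$. Each value of $Q_j$ is taken at most $g$ times. With $s:=\max s_j$, Rankin's method therefore bounds their number by

$$\ll\sum_{a\ge1}\Big(\frac{By^s}a\Big)^{1/(4s)}\frac{y^{1/4}}{\operatorname{rad}a}\ll\sqrt y\prod_p\Big(1+\frac1{p(p^{1/(4s)}-1)}\Big)\ll\sqrt y.$$

For any remaining $n$ and any $j$, either $m_j'\ge1$ or $d^{(j)}\ge y^{1/4}/W\ge y^{1/5}$. In the second case $\sum_{p\mid d^{(j)}}q_p\ge1/5$, so $l_{\boldsymbol\epsilon}\ge1$ for some $\boldsymbol\epsilon$ with $\epsilon_j=1$. Thus only vectors $\mathbf m\ge\mathbf 1$ occur in the argument above. □

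*Proof of Theorem 2.* First let the $z_j$ be arbitrary positive numbers. Define $T$ from them as in the statement, and put $Z:=\max(1,z_1,\dots,z_r)\le T$. The function

$$\phi_p(\boldsymbol\vartheta):=f_p(z_1\mathrm e^{i\vartheta_1},\dots,z_r\mathrm e^{i\vartheta_r})/f_p(\mathbf z)$$

is the characteristic function of the law $\gamma_p(\boldsymbol\epsilon)\mathbf z^{\boldsymbol\epsilon}/f_p(\mathbf z)$. For $p>2g$ we have $\gamma_p(\mathbf 0)\ge\frac12$ and $f_p(\mathbf z)\le Z^r$. Retaining only the pairs $\{\mathbf 0,\mathbf e_j\}$ in the expansion of $1-|\phi_p|^2$, we get

$$|\phi_p(\boldsymbol\vartheta)|^2\le1-Z^{-2r}\sum_jz_j\gamma_p(\mathbf e_j)(1-\cos\vartheta_j).$$

Hence $\phi:=\prod_{p\le y}\phi_p$ satisfies, on $[-\pi,\pi]^r$ and with an absolute $c>0$,

$$\phi(\boldsymbol\vartheta)\ll\exp\Big\{-cZ^{-2r}\sum_jz_jL_j\vartheta_j^2\Big\}.\tag{14}$$

By Cauchy's formula,

$$P(\mathbf l)=\frac{F(\mathbf z)}{(2\pi)^r\mathbf z^{\mathbf l}}\int_{[-\pi,\pi]^r}\phi(\boldsymbol\vartheta)\mathrm e^{-i\mathbf l\cdot\boldsymbol\vartheta}\,\mathrm d\boldsymbol\vartheta\ll Z^{r^2}F(\mathbf z)\prod_j\frac{z_j^{-l_j}}{\sqrt{1+z_jL_j}}.\tag{15}$$

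Insert this in the second form of Theorem 1. Since $\mathbf z^{\mathbf m-\mathbf 1}\le T^\mu$ and $(CT/\mu)^\mu\le\mathrm e^{CT-\mu}$, we obtain

$$N(\mathbf k)\ll\mathrm e^{C_1T}yF(\mathbf z)\prod_j\frac{z_j^{1-k_j}}{\sqrt{1+z_jL_j}}+\sqrt y.\tag{16}$$

Using (4) instead gives the same bound without $\sqrt y$, and with $z_j^{-k_j}$ in place of $z_j^{1-k_j}$.

By continuity, (16) allows $z_j=0$ when $k_j=1$. Take $z_j=(k_j-1)/\Lambda_j$. As $\mathrm e^t/\sqrt{1+t}$ increases for $t\ge0$, Stirling's formula gives

$$\frac{\mathrm e^{z_jL_j}z_j^{1-k_j}}{\sqrt{1+z_jL_j}}\le\frac{\mathrm e^{k_j-1}z_j^{1-k_j}}{\sqrt{k_j}}\ll\frac{\Lambda_j^{k_j-1}}{(k_j-1)!},$$

and (5) follows. □

For Theorem 3 we need to compare neighbouring values of the model.

**Lemma 2.** *Let $R\ge1$ and $v\le y$. Suppose that every $L_i(v)$ is large enough in terms of $g$ and $R$, and that $0\le l_i\le RL_i(v)$ for all $i$. Then, for each $j$,*

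$$P_v(\mathbf l-\mathbf e_j)\le2R\,P_v(\mathbf l),\tag{17}$$

$$\{l_j+O(1)\}P_v(\mathbf l)=\{L_j(v)+O_R(1+E_j-L_j)\}P_v(\mathbf l-\mathbf e_j).\tag{18}$$

*Proof.* We use induction on $|\mathbf l|$, the case $l_j=0$ being trivial. Put $\mathbf l':=\mathbf l-\mathbf e_j$, and let $P^{(p)}$ be the law of $\mathbf S_v-\mathbf X_p$.

For $2g<p\le v$ we have $P^{(p)}\le2P_v$. The induction hypothesis (17) then gives

$$P^{(p)}(\mathbf l'-\boldsymbol\epsilon)\le2(2R)^rP_v(\mathbf l')\qquad(\boldsymbol\epsilon\in\{0,1\}^r).$$

From $P_v(\mathbf l')=\sum_{\boldsymbol\epsilon}\gamma_p(\boldsymbol\epsilon)P^{(p)}(\mathbf l'-\boldsymbol\epsilon)$ we infer that $P^{(p)}(\mathbf l')=\{1+O_R(1/p)\}P_v(\mathbf l')$. Now

$$l_jP_v(\mathbf l)=\sum_{p\le v}\ \sum_{\boldsymbol\epsilon:\ \epsilon_j=1}\gamma_p(\boldsymbol\epsilon)P^{(p)}(\mathbf l-\boldsymbol\epsilon).$$

The primes $p\le2g$ contribute between $0$ and $2gP_v(\mathbf l)$. For the other primes, the terms with $\boldsymbol\epsilon=\mathbf e_j$ contribute $\{L_j(v)+O_R(1)\}P_v(\mathbf l')$. The remaining terms are non-negative, with sum $\ll_R(E_j-L_j)P_v(\mathbf l')$. This proves (18). It also gives $l_jP_v(\mathbf l)\ge\frac12L_j(v)P_v(\mathbf l')$, which implies (17). □

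*Proof of Theorem 3.* (a) Take $u,v,H$ as in (8). We shall choose $u$ in terms of $R$, and then $A$ large in terms of $u$ and $R$. We have $L_j\ge A/R$ and $L_j(v)=L_j+O_u(1)$. Hence Lemma 2, with $4R$ in place of $R$, applies to both $P$ and $P_v$ for $\mathbf l\le\mathbf k+H\mathbf 1$.

By (17), $P(\mathbf l-\mathbf m)\le(8R)^{|\mathbf m|}P(\mathbf l)$, so (4) gives $N(\mathbf l)\ll_RyP(\mathbf l)$. Since $k_j\ge A+E_j/R$, relations (17) and (18) show that $P(\mathbf l)\asymp_RP(\mathbf k)$ for $\mathbf k-\mathbf 1\le\mathbf l\le\mathbf k+H\mathbf 1$. Only the lower bound for the sum in (6) remains.

We have

$$\mathbb E(\log G_v;\ \mathbf S_v=\mathbf k)\le\sum_{2g<p\le v}\log p\sum_{\boldsymbol\epsilon\ne\mathbf 0}2\gamma_p(\boldsymbol\epsilon)P_v(\mathbf k-\boldsymbol\epsilon)\ll(8R)^rP_v(\mathbf k)\log v.$$

By Markov's inequality, with a constant independent of $u$,

$$\mathbb P(\mathbf S_v=\mathbf k,\ G_v>\sqrt y)\ll_R\frac{\log v}{\log y}P_v(\mathbf k).\tag{19}$$

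For $u$ large enough, the right side of (8) is thus at least $\frac14yP_v(\mathbf k)$. Finally, put $\mathbf Y:=\mathbf S_y-\mathbf S_v$. For fixed $t\ge1$,

$$P(\mathbf k)=\mathbb E\,P_v(\mathbf k-\mathbf Y),\qquad\mathbb E\,t^{|\mathbf Y|}\le\prod_{v<p\le y}\Big(1+\frac{gt^r}p\Big)\ll_{t,u}1.\tag{20}$$

Together with (17), this yields $P(\mathbf k)\ll_RP_v(\mathbf k)$, as required.

(b) The hypotheses imply $L_j\to\infty$. Fix a large integer $u$ and now take $v:=y^{1/u^2}$. By subdivision, it suffices to obtain a relative error $O(1/u)+o(1)$ when all sides of $\mathcal K$ lie in $[u^3,2u^3]$.

Fix $\mathbf k\in\mathcal K$ and apply Lemma 2 with $R=2$. By (18), $P_v(\mathbf l)\sim P_v(\mathbf k)$ and $P(\mathbf l)\sim P(\mathbf k)$ whenever $\mathbf l-\mathbf k$ is bounded. By (17) and (20), the variables $P_v(\mathbf k-\mathbf Y)/P_v(\mathbf k)$ are uniformly integrable, and they tend to $1$ in probability. Hence $P(\mathbf k)\sim P_v(\mathbf k)$.

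Consider first the integers with $d_v(n)\le y^{1-1/u}$. By Lemma 1 with $t=u$, and by (19), the number of them with $\sum_{p\le v}\boldsymbol\epsilon_p(n)=\mathbf l$ is

$$\{1+O(1/u)+o(1)\}\,yP(\mathbf k)$$

when $\mathbf l-\mathbf k$ is bounded. For these integers, $\omega(Q_j(n))=l_j+O(u^2)$. Shrinking or enlarging $\mathcal K$ by $O(u^2)$ changes its cardinality by a factor $1+O(1/u)$. They therefore contribute $\{1+O(1/u)+o(1)\}|\mathcal K|\,yP(\mathbf k)$.

For the other integers, in the notation of the proof of Theorem 1, we have $w\le y^{1/u}$, so $U\ge u$. By (13) and (17), their contribution to $N(\mathbf l)$, for $\mathbf l\in\mathcal K$, is

$$\ll yP(\mathbf l)\sum_{U\ge u}\mathrm e^{O(U)}U^{-U}\ll yP(\mathbf l)/u.$$

This proves (b).

(c) Put $l_j:=k_j-1=z_jL_j$, and let constants depend on $R$. We have $1/f_p(\mathbf z)=1+O(1/p)$. Thus $\phi_p(\boldsymbol\vartheta)-1\ll|\boldsymbol\vartheta|/p$ and, for small $|\boldsymbol\vartheta|$,

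$$\log\phi_p(\boldsymbol\vartheta)=\sum_jz_j\gamma_p(\mathbf e_j)(\mathrm e^{i\vartheta_j}-1)+O\Big(|\boldsymbol\vartheta|\Big\{\frac1{p^2}+\sum_{|\boldsymbol\epsilon|\ge2}\gamma_p(\boldsymbol\epsilon)\Big\}\Big).$$

Near the origin, the integrand in (15) therefore equals

$$\exp\Big\{\sum_jl_j(\mathrm e^{i\vartheta_j}-1-i\vartheta_j)+O\big((1+\Delta)|\boldsymbol\vartheta|\big)\Big\}.$$

After the substitution $\vartheta_j=t_j/\sqrt{l_j}$, it tends pointwise to $\exp(-\frac12\sum t_j^2)$, and (14) supplies an integrable majorant. Hence $P(\mathbf l)\sim F(\mathbf z)\mathbf z^{-\mathbf l}\prod_j(2\pi l_j)^{-1/2}$, and Stirling's formula completes the proof. □

*Proof of the Corollary.* Condition (3) holds with $s_j=g_j/\alpha$. The prime ideal theorem gives $L_j(t)=\log_23t+O(1)$ for $t\ge1$. We may assume $N(\mathbf k)\ne0$, so that $Z\le y$.

Put $a_p:=\sum_j(z_j-1)\gamma_p(\mathbf e_j)\ge-1$. Apart from the finitely many primes dividing a resultant of two of the $Q_j$, the factor of $\mathfrak S(\mathbf z)$ at $p$ is $(1+a_p)\mathrm e^{-a_p}\le1$. At the exceptional primes it is at most $Z^r\mathrm e^{-a_p}$. Consequently

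$$\log\mathfrak S(\mathbf z)\le\sum_{p\le Z}\{\log(1+gZ/p)-a_p\}+O(Z)\le-Z\log_23Z+O(Z).$$

Also $F(\mathbf z)=\mathfrak S(\mathbf z)\mathrm e^{|\mathbf k|+O(Z)}(\log x)^{-r}$. By Stirling's formula and $Z\le T$, the first term in (16) is thus bounded by the right side of (7).

If $Z\le\log_2x$, that right side is $y^{1+o(1)}$ and absorbs $\sqrt y$. Otherwise we use the variant stated after (16), which has no term $\sqrt y$. It costs an extra factor $\prod_jz_j^{-1}\le(\log_2x)^r\le\mathrm e^{rZ}$. This proves (7).

In the range of the second assertion, $T\le Z^{g/\alpha}=o(|\mathbf k|)$ and $\Pi(\mathbf k+\mathbf h)\le\Pi(\mathbf k)$. So (7) gives the upper bound.

For the lower bound we apply (8), writing $k:=|\mathbf k|$. We retain only the outcomes of the following kind:

- $\mathbf X_p=\boldsymbol\epsilon_p(0)$ for $p\le2g$;
- for each $j$, $\mathbf X_p=\mathbf e_j$ for exactly $l_j$ primes in $]2g,v^{1/k}]$;
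- $\mathbf X_p=\mathbf 0$ for all other $p\le v$.

Here $l_j=k_j-O(1)$ is chosen so that $\mathbf S_v=\mathbf k$. These outcomes have $G_v\le v\le\sqrt y$.

Choose the primes one at a time. At each step, the sum of $\gamma_p(\mathbf e_j)$ over the primes still available is $\log_2x-O(\log k)$. Since $\prod_{2g<p\le v}\gamma_p(\mathbf 0)\gg(\log x)^{-r}$ and $\log k\ll\log_3x$, the right side of (8) is

$$\gg\frac y{(\log x)^r}\prod_j\frac{\{\log_2x-O(\log k)\}^{l_j}}{l_j!}=\Pi(\mathbf k)\,\mathrm e^{o(k)}.\qquad\square$$
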